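# A short proof of the error-function asymptotics for Toeplitz operators with indicator symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apredoaei recently obtained complete kernel expansions for the Toeplitz operator of a smooth compact domain in a symplectic manifold of bounded geometry. We give a short proof under the same hypotheses, on and off the diagonal. Beyond the standard Bergman kernel estimates, it uses Taylor's formula and one Gaussian identity. We also prove the accompanying results on polynomials of the operator, traces and the Weyl law. The proof corrects one constant in the original statements, and a flat example shows that the correction is necessary.

## 1. Results

Let $(X,\omega)$ be a symplectic manifold of dimension $2n$ with a complete Riemannian metric $\langle\cdot,\cdot\rangle$. Let $L$ be a Hermitian line bundle and $E$ a Hermitian vector bundle, both with Hermitian connections, with $\frac{i}{2\pi}R^L=\omega$. Write
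$$\omega(u,v)=\langle J_0u,v\rangle,\qquad B=(-J_0^2)^{1/2},\qquad J=J_0B^{-1}.$$
As in [A], we assume that the injectivity radius is positive, that $R^L$, $R^E$, $J$ and the metric are uniformly bounded with all derivatives, and that $B$ is uniformly positive.

The spectrum of $\Delta^{L^p\otimes E}-p\pi\operatorname{Tr}B$ splits into a part bounded independently of $p$ and a part tending to $+\infty$ [KMM, Theorem 1.1]. For large $p$, let $P$ be the spectral projector of the bounded part. Let $W\subset X$ be a compact domain with smooth boundary $V$, and put
$$T=P\,\mathbf 1_W P,\qquad h=p^{-1/2}.$$

Let $\rho$ be the signed distance to $V$, positive inside $W$. Fix a compact collar $\mathcal N=\{|\rho|\le\eta\}$ inside a tubular neighbourhood of $V$, and put $\nu=\nabla\rho$ there. Define
$$b=(\det B)^{1/2},\qquad \alpha=\frac1{\langle B^{-1}\nu,\nu\rangle},\qquad \Phi(w)=\frac1{\sqrt\pi}\int_{-\infty}^w e^{-t^2}dt .$$
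The function $\Phi$ is entire. In the notation of [A], $b=\det(\dot R^L/2\pi)$ and $\Phi(w)=\operatorname{erfc}(-w)$. If $J=J_0$, then $\alpha=b=1$.

**Theorem 1** (main theorem; cf. [A, Theorem 1.1]).

(a) *There are $c,p_0>0$ such that, for every $l$ and all $p\ge p_0$,*
$$|T(x,x')|_{C^l}\le C_l\,p^{n+l/2}e^{-c\sqrt p\,d(x,x')}\qquad(x,x'\in X),$$
$$|T(x,x)-\mathbf 1_W(x)P(x,x)|_{C^l}\le C_l\,p^{n+l/2}e^{-c\sqrt p\,d(x,V)}\qquad(x\notin V).$$

(b) *There are $\operatorname{End}(E_x)$-valued polynomials $q_{r,x}$, smooth in $x\in\mathcal N$, such that for every $N$, uniformly on $\mathcal N$ and with $\sigma=\sqrt p\,\rho(x)$,*
$$T(x,x)=P(x,x)\,\Phi(\sqrt{\pi\alpha}\,\sigma)+\sum_{r=1}^{N-1}p^{n-r/2}q_{r,x}(\sigma)\,e^{-\pi\alpha\sigma^2}+O(p^{n-N/2}).$$

### Off the diagonal

For $y\in\mathcal N$ and $Z\in T_yX$, put $\beta(Z)=\langle\nu,Z\rangle$. A *flat chart* is a smooth family of charts $\psi_y$, defined near $0\in T_yX$, with
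$$\psi_y(0)=y,\qquad d\psi_y(0)=\mathrm{Id},\qquad \rho(\psi_y(Z))=\rho(y)+\beta(Z).\tag{1}$$
One example is $\exp_y\circ\chi_y^{-1}$, where
$$\chi_y(Z)=Z+\big(\rho(\exp_yZ)-\rho(y)-\beta(Z)\big)\nu .$$
Fermi coordinates along the level sets of $\rho$ are another. We use only (1).

Trivialize $L$ and $E$ by parallel transport along the geodesics from $y$. For a kernel $K$, set
$$K^\sharp(Z,Z')=h^{2n}K(\psi_y(hZ),\psi_y(hZ'))\in\operatorname{End}(E_y).$$
We write $R=O_*(h^N)$ if
$$|R(Z,Z')|\le Ch^N(1+|Z|+|Z'|)^Me^{-c|Z-Z'|}$$
for some $C,M,c>0$ independent of $h,y,Z,Z'$. We write $K^\sharp\sim\sum h^rK_r$ if $K^\sharp-\sum_{r<N}h^rK_r=O_*(h^N)$ for every $N$.

All tensors below are evaluated at $y$ and extended complex-multilinearly. Put
$$\mathcal P(Z,Z')=b\exp\Big(-\frac\pi2\langle B(Z-Z'),Z-Z'\rangle-i\pi\omega(Z,Z')\Big),$$
$$\sigma=\frac{\rho(y)}h,\qquad m=\frac{Z+Z'}2-\frac i2J(Z-Z'),\qquad w=\sqrt{\pi\alpha}\,\big(\sigma+\beta(m)\big).$$

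**Theorem 2** (cf. [A, Theorem 4.3]). *For any flat chart there are $\varepsilon>0$ and $\operatorname{End}(E_y)$-valued polynomials $A_r(Z,Z')$ and $Q_r(Z,Z',\sigma)$, smooth in $y\in\mathcal N$, with $A_0=\mathrm{Id}$ and $Q_0=0$, such that for $|Z|,|Z'|<\varepsilon/h$,*
$$P^\sharp\sim\sum_{r\ge0}h^rA_r\mathcal P,\qquad T^\sharp\sim\sum_{r\ge0}h^r\big(A_r\Phi(w)+Q_re^{-w^2}\big)\mathcal P.\tag{2}$$

The expansions in Theorems 1 and 2 may be differentiated; see §7.1.

### Functions of $T$

**Theorem 3** (cf. [A, Theorem 1.3]). *Let $g$ be a polynomial with $g(0)=g(1)=0$.*

(a) *For $p\ge p_0$ and $x\in X$, we have $|g(T)(x,x)|_{C^l}\le C_{l,g}\,p^{n+l/2}e^{-c\sqrt p\,d(x,V)}$.*

(b) *For every $N$, uniformly on $\mathcal N$,*
$$g(T)(x,x)=\sum_{r<N}p^{n-r/2}I_r\big(x,\sqrt p\,\rho(x)\big)+O(p^{n-N/2}).$$
*The $I_r(x,\sigma)$ are smooth, they and all their derivatives are $O(e^{-c'\sigma^2})$ for some $c'>0$, and*
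$$I_0(x,\sigma)=\frac b{\sqrt\pi}\int_{\mathbb R}g(\Phi(t))\,e^{-(t-\sqrt{2\pi\alpha}\,\sigma)^2}dt\;\mathrm{Id}.\tag{3}$$
*In particular, $I_0(x,0)=b\int_0^1g(t)\,dt\;\mathrm{Id}$.*

For the trace, set
$$c_W=\operatorname{rk}E\int_Wb\,dv,\qquad c_V=\operatorname{rk}E\int_V\frac{b\,dv_V}{\sqrt{2\pi\alpha}},\qquad I(g)=\int_{\mathbb R}\big[g(\Phi(t))-g(1)\Phi(t)\big]dt .$$

**Corollary 4** (cf. [A, Corollaries 1.4, 1.5]). *Let $g$ be continuous on $[0,1]$ and Hölder at $0$ and $1$, with $g(0)=0$. Then*
$$\operatorname{Tr}g(T)=g(1)\,c_W\,p^n+I(g)\,c_V\,p^{n-1/2}+o(p^{n-1/2}).\tag{4}$$
*If $g$ is a polynomial, there is a complete expansion in powers of $p^{-1/2}$. For $0<u<1$, the number of eigenvalues of $T$ in $[u,1]$, or in $(u,1]$, is*
$$c_W\,p^n-\Phi^{-1}(u)\,c_V\,p^{n-1/2}+o(p^{n-1/2}).$$

Subtracting two such counts gives the Weyl law for a compact subinterval of $(0,1)$.

## 2. Previous work and what is new

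Oldfield [O] proved the two-term trace formula in Bargmann space for smooth $g$. Charles and Estienne [CE] proved Corollary 4 on compact Kähler manifolds, using a Laplace method on conic domains. Leschke, Sobolev and Spitzer [LSS] treated higher Landau levels in the plane. The kernel expansions, and the generality considered here, are due to Apredoaei [A]. I know of no other proof of them.

The main contribution here is a simpler proof. We start from the same two Bergman kernel estimates as [A], and we also localize and rescale in the manner of Ma and Marinescu [MM, §7.2]. Each of the three long computations in [A] is replaced by a short argument.

1. **Coordinates.** In [A, §§3.2–3.4], Fermi and normal coordinates are compared using a split connection and the second fundamental form, and the bundle frames are changed. We use only that the chart is tangent to the identity, and we keep the frames.
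2. **The model integral.** In [A], the tangent space is split and a half-plane Toeplitz calculus is developed [A, §2]. We use one identity for Gaussian half-space integrals (Lemma 8). It needs no splitting and treats both sides of $V$ at once.
3. **The leading term of $g(T)$.** In [A, §4.4], this is found by inverting tridiagonal matrices and applying a theorem of Steck and Owen. We read it off a characteristic function (Lemma 9).

There is also a correction. The statements in [A] have $\omega(\nu,J\nu)$ in place of our $\alpha$. The two agree exactly when $\nu$ is an eigenvector of $B$, for instance when $J=J_0$ or $n=1$. Otherwise the printed formula is false; see §7.2.

Several ideas are borrowed. Generating polynomial factors by differentiating a Gaussian is classical and also appears in [A, §2]. The use of $T^{k-1}-T^k$ and the scheme for passing to Hölder functions come from [CE]. No result of [A] or [CE] is assumed.

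## 3. The results we quote

We use two theorems of Kordyukov, Ma and Marinescu, which build on [DLM] and [MM]. Neither involves $W$.

**(K1)** [KMM, Theorem 1.2]. *There is $c_0>0$ such that, for every $l$,*
$$|P(x,x')|_{C^l}\le C_l\,h^{-2n-l}e^{-c_0d(x,x')/h}.$$

**(K2)** [KMM, Theorem 4.3]. *Let $\kappa(Z)\,dZ$ be the Riemannian volume in normal coordinates at $y$. There are $\varepsilon_0>0$ and $\operatorname{End}(E_y)$-valued polynomials $F_r(Z,Z')$, smooth in $y$ and of the parity of $r$, with $F_0=\mathrm{Id}$, such that for every $N$ and $|Z|,|Z'|<\varepsilon_0/h$,*
$$h^{2n}P(\exp_yhZ,\exp_yhZ')=\kappa(hZ)^{-1/2}\kappa(hZ')^{-1/2}\sum_{r<N}h^r(F_r\mathcal P)(Z,Z')+O_*(h^N).$$

The published remainder has an additional term $O(e^{-c/h})$. Any such term is $O_*(h^N)$ for every $N$, because $|Z-Z'|=O(1/h)$. Taking $Z=Z'=0$ shows that $P(x,x)$ has a uniform expansion in integer powers of $p$, with leading term $p^nb\,\mathrm{Id}$.

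By Bishop's volume comparison, the volume density in geodesic polar coordinates is at most $Cr^{2n-1}e^{Cr}$. Hence, for fixed $c>0$ and small $h$,
$$\sup_x\int_Xe^{-c\,d(x,z)/h}\,dv(z)\le Ch^{2n}.\tag{5}$$

## 4. Proof of Theorems 1 and 2

On the diagonal the idea is simple. The measure $P(x,z)P(z,x)\,dv(z)$ has total mass $P(x,x)$ and gives mass $T(x,x)$ to $W$. In a flat chart, $W$ is a half-space and the measure is a Gaussian times a series of polynomials. Each term gives the half-space the same fraction $\Phi(w)$ of its total mass, up to a polynomial multiple of $e^{-w^2}$.

For measurable sets $S_1,\dots,S_k\subset X$, the operator $K=P\mathbf 1_{S_1}P\cdots P\mathbf 1_{S_k}P$ has kernel
$$K(x,x')=\int_{S_1\times\dots\times S_k}P(x,z_1)P(z_1,z_2)\cdots P(z_k,x')\,dv(z_1)\cdots dv(z_k).\tag{6}$$
Theorems 1 and 2 need only $k=1$. We allow any $k$ because the same argument then serves for Theorem 3.

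### 4.1. Decay

Call $d(x,z_1)+\dots+d(z_k,x')$ the *length* of the chain $(x,z_1,\dots,z_k,x')$.

**Lemma 5.** *If every chain in (6) has length at least $\delta\ge0$, then*
$$|K(x,x')|_{C^l}\le C_{k,l}\,h^{-2n-l}e^{-c_0\delta/(2h)}.$$

*Proof.* Derivatives fall on the two outer factors. By (K1), the differentiated integrand is at most $Ch^{-2n(k+1)-l}e^{-c_0\,\mathrm{length}/h}$. Use $\mathrm{length}\ge\delta$ in one half of the exponent, and integrate the other half by applying (5) $k$ times. ∎

*Proof of Theorem 1(a).* For the first estimate, take $S_1=W$ and $\delta=d(x,x')$. For the second, take $\delta=d(x,V)$. Apply the lemma to $T$ if $x\notin W$, and to $P-T=P\mathbf 1_{X\setminus W}P$ if $x\in W\setminus V$. ∎

### 4.2. Flattening

Let $\varphi=\exp_y^{-1}\circ\,\psi_y$. Since $\mathcal N$ is compact, we can choose $\varepsilon>0$ so that, for all $y\in\mathcal N$, the map $\varphi$ is defined on $\{|Z|\le2\varepsilon\}$ and satisfies $|\varphi|<\varepsilon_0$ and $\|d\varphi-\mathrm{Id}\|\le\frac12$ there.

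**Lemma 6.** *For $|Z|,|Z'|<2\varepsilon/h$ we have $P^\sharp\sim\sum h^rA_r\mathcal P$, with polynomials $A_r$ smooth in $y$ and $A_0=\mathrm{Id}$.*

*Proof.* For $0\le t\le h$, put
$$\varphi_t(Z)=t^{-1}\varphi(tZ)=\int_0^1d\varphi(stZ)Z\,ds.$$
This is smooth down to $t=0$, where $\varphi_0=\mathrm{Id}$ and all $t$-derivatives are polynomials in $Z$. Moreover,
$$|\varphi_t(Z)-\varphi_t(Z')|\ge\tfrac12|Z-Z'|,\qquad|\partial_t^j\varphi_t(Z)|\le C_j|Z|^{j+1}.\tag{7}$$

Now $P^\sharp(Z,Z')$ is the left side of (K2) evaluated at $(\varphi_h(Z),\varphi_h(Z'))$. By (7), the remainder is still $O_*(h^N)$. The $r$-th term is $h^rH(h)$, where
$$H(t)=\kappa(\varphi(tZ))^{-1/2}\kappa(\varphi(tZ'))^{-1/2}\,(F_r\mathcal P)(\varphi_t(Z),\varphi_t(Z')).$$
Every derivative of $F_r\mathcal P$ is a polynomial times $\mathcal P$, and $|\mathcal P(Z,Z')|\le Ce^{-c|Z-Z'|^2}$. So the chain rule and (7) show that $H^{(j)}(t)=O_*(1)$ uniformly for $t\in[0,h]$, and that $H^{(j)}(0)$ is a polynomial times $\mathcal P$. Since $H(0)=F_r\mathcal P$, Taylor's formula finishes the proof. ∎

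**Lemma 7.** *Suppose that each $S_j$ in (6) is $W$, $X\setminus W$ or $X$. Let $D_j$ be, respectively, $\{\beta>-\sigma\}$, $\{\beta<-\sigma\}$ or $T_yX$. Then, for $|Z|,|Z'|<\varepsilon/h$,*
$$K^\sharp(Z,Z')\sim\sum_{r\ge0}h^r\int_{D_1\times\dots\times D_k}a_r(Z,U,Z')\prod_{j=0}^k\mathcal P(U_j,U_{j+1})\,dU,$$
*where $U=(U_1,\dots,U_k)$, $U_0=Z$ and $U_{k+1}=Z'$. The $a_r$ are polynomials, smooth in $y$ and independent of the choice of the $S_j$, and $a_0=\mathrm{Id}$.*

*Proof.* A chain from $\psi_y(hZ)$ with a vertex outside $\psi_y(\{|\cdot|<2\varepsilon\})$ has length at least a fixed $\delta>0$. Such chains form $k$ disjoint product sets, so by Lemma 5 they contribute $O(e^{-c/h})$.

For the other chains, substitute $z_j=\psi_y(hU_j)$. By (1), $\rho(z_j)=h(\sigma+\beta(U_j))$. So, up to a null set, $z_j\in S_j$ means $U_j\in D_j$. The integrand for $K^\sharp$ becomes
$$\prod_{j=0}^kP^\sharp(U_j,U_{j+1})\prod_{j=1}^k\tilde\kappa(hU_j),$$
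where $\tilde\kappa$ is the volume density in the chart and $\tilde\kappa(0)=1$.

Insert Lemma 6 and the Taylor expansion of $\tilde\kappa$, and collect powers of $h$. This defines the $a_r$. Put $\Lambda=\sum_{j=0}^k|U_j-U_{j+1}|$. Since $|U_j|\le|Z|+\Lambda$, the error after $N$ terms is at most
$$Ch^N(1+|Z|+\Lambda)^Me^{-c\Lambda}.\tag{8}$$
Since $\Lambda\ge|Z-Z'|$, the integral of (8) over all $U$ is $O_*(h^N)$.

It remains to drop the restriction $|U_j|<2\varepsilon/h$ in the main terms. These terms satisfy (8) with $N=0$. Where the restriction fails we have $1\le(h\Lambda/\varepsilon)^N$, so there they satisfy a bound of the form (8) for every $N$. ∎

### 4.3. The Gaussian identity

Let $\gamma(U)=b\,e^{-\pi\langle BU,U\rangle}$. This is the centred Gaussian probability density on $T_yX$ with covariance $(2\pi B)^{-1}$. Under $\gamma$, the form $\beta$ has variance
$$\frac{\langle B^{-1}\nu,\nu\rangle}{2\pi}=\frac1{2\pi\alpha}.$$

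Completing the square gives
$$\mathcal P(Z,U)\,\mathcal P(U,Z')=\mathcal P(Z,Z')\,\gamma(U-m).\tag{9}$$
Indeed, the terms containing $U$ in the exponent on the left are $-\pi\langle BU,U\rangle+2\pi\langle Bm,U\rangle$. The remaining terms match because $\langle Bm,m\rangle=\langle BZ,Z'\rangle-i\omega(Z,Z')$.

**Lemma 8.** *For each polynomial $a$ on $T_yX$ there are polynomials $A_a(m)$ and $Q_a(m,\sigma)$, linear in $a$ and smooth in $y$, such that for all $m\in T_yX\otimes\mathbb C$ and $\sigma\in\mathbb R$,*
$$\int a(U)\gamma(U-m)\,dU=A_a,\qquad\int_{\beta>-\sigma}a(U)\gamma(U-m)\,dU=A_a\Phi(w)+Q_ae^{-w^2},$$
*where $w=\sqrt{\pi\alpha}(\sigma+\beta(m))$. For $a=1$ we have $A_a=1$ and $Q_a=0$.*

*Proof.* For $a=1$ and real $m$, the two integrals are $1$ and $\Phi(w)$, because $\beta$ is normal with variance $1/(2\pi\alpha)$. Both integrals are entire in $m$, so this holds for all $m$.

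The vector of operators $\mathcal D=m+(2\pi B)^{-1}\nabla_m$ satisfies $\mathcal D\,\gamma(U-m)=U\gamma(U-m)$. So for general $a$ the two integrals are $a(\mathcal D)1$ and $a(\mathcal D)\Phi(w)$. In the second, the terms with no derivative on $\Phi(w)$ add up to $(a(\mathcal D)1)\,\Phi(w)$. Every other term is a polynomial times $e^{-w^2}$, since $\Phi'(w)=e^{-w^2}/\sqrt\pi$. ∎

### 4.4. Conclusion

*Proof of Theorem 2.* Apply Lemma 7 with $k=1$, then (9), then Lemma 8 with $a=a_r(Z,\cdot,Z')$. Doing this for $S_1=X$, where $K=P^2=P$, and for $S_1=W$ gives
$$P^\sharp\sim\sum h^rA_{a_r}\mathcal P,\qquad T^\sharp\sim\sum h^r\big(A_{a_r}\Phi(w)+Q_{a_r}e^{-w^2}\big)\mathcal P .$$
Since $m$ is linear in $(Z,Z')$ and $a_0=\mathrm{Id}$, this is (2). ∎

*Proof of Theorem 1(b).* In (2), take $y=x$ and $Z=Z'=0$. Then $\mathcal P=b$, and $w=\sqrt{\pi\alpha}\,\sigma$ is real, so $0<\Phi(w)<1$. Subtract $\Phi(w)$ times the first expansion from the second. This gives the claim, with $q_{r,x}(\sigma)=b\,Q_r(0,0,\sigma)$. ∎

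## 5. Proof of Theorem 3

By linearity, we may take $g(t)=t^{k-1}(1-t)$ with $k\ge2$. Then $g(T)$ is the operator in (6) with $S_1=\dots=S_{k-1}=W$ and $S_k=X\setminus W$. A chain from $x$ that visits both sets has length at least $d(x,V)$. So Lemma 5 gives (a).

Lemma 7 at $Z=Z'=0$ gives the expansion in (b), with
$$I_r(x,\sigma)=\int_{D_1\times\dots\times D_k}a_r(0,U,0)\,\Pi(U)\,dU,\qquad\Pi(U)=\mathcal P(0,U_1)\cdots\mathcal P(U_k,0).$$
We have $|\Pi(U)|\le Ce^{-c|U|^2}$. On the domain of integration $\beta(U_1)>-\sigma>\beta(U_k)$, so $|U|\ge|\sigma|$. Hence $I_r=O(e^{-c'\sigma^2})$.

In a local orthonormal frame containing $\nu$, the substitution $U_j=U_j'-\sigma\nu$ makes the domain independent of $(x,\sigma)$. So $I_r$ is smooth. Differentiation only introduces polynomial factors in $(U,\sigma)$, so the derivatives also have Gaussian decay.

It remains to compute $I_0$. Let $G_0,\dots,G_k$ be independent random variables with density $e^{-t^2}/\sqrt\pi$.

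**Lemma 9.** *The image of the complex measure $b^{-1}\Pi(U)\,dU$ under $U\mapsto(\beta(U_j))_{j=1}^k$ is the law of $\big((G_0+G_j)/\sqrt{2\pi\alpha}\big)_{j=1}^k$.*

*Proof.* We compare Fourier transforms, by the usual computation with coherent states. Put
$$v=\frac1{2\pi\alpha},\qquad\lambda=\tfrac12(\beta-i\beta\circ J),\qquad e_\xi(Z)=\mathcal P(Z,0)\,e^{i\xi\lambda(Z)}.$$
For $Z'=0$ we have $m=\frac12(Z-iJZ)$. Thus $\beta(m)=\lambda(Z)$, and $\lambda(m)=\lambda(Z)$ because $\lambda\circ J=i\lambda$.

Since $\gamma$ is $J$-invariant, $\beta$ and $\beta\circ J$ are uncorrelated under $\gamma$ and both have variance $v$. So $(\theta\beta+\xi\lambda)^2$ has mean $v(\theta^2+\theta\xi)$. By (9) and the formula for the Fourier transform of a Gaussian,
$$\int\mathcal P(Z,U)\,e^{i\theta\beta(U)}e_\xi(U)\,dU=e^{-v(\theta^2+\theta\xi)/2}\,e_{\xi+\theta}(Z).$$
Apply this $k$ times, starting from $e_0$, and evaluate at $Z=0$:
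$$\frac1b\int e^{i\sum\xi_j\beta(U_j)}\,\Pi(U)\,dU=\exp\Big(-\frac v2\sum_{j\le j'}\xi_j\xi_{j'}\Big)=\exp\Big(-\frac v4\sum_j\xi_j^2-\frac v4\Big(\sum_j\xi_j\Big)^2\Big).$$
This is the characteristic function of $\big(\sqrt v\,(G_0+G_j)\big)_j$. ∎

Given $G_0$, the events $\{G_0+G_j>-\sqrt{2\pi\alpha}\,\sigma\}$ are independent, and each has probability $\Phi(G_0+\sqrt{2\pi\alpha}\,\sigma)$. By Lemma 9, $I_0$ is $b\,\mathrm{Id}$ times the probability that the first $k-1$ occur and the last does not. Therefore
$$I_0=b\;\mathbb E\big[g\big(\Phi(G_0+\sqrt{2\pi\alpha}\,\sigma)\big)\big]\,\mathrm{Id},$$
which is (3). ∎

## 6. Proof of Corollary 4

We have $T=(\mathbf 1_WP)^*(\mathbf 1_WP)$. So $0\le T\le1$ and
$$\operatorname{Tr}T=\int_W\operatorname{tr}P(x,x)\,dv<\infty.$$
This has an expansion in integer powers of $p$ with leading term $c_Wp^n$. Subtracting $g(1)t$ from $g$, we may assume $g(1)=0$.

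Let $u_j$ be orthonormal eigensections for the nonzero eigenvalues $\mu_j$ of $T$. They lie in the range of $P$, so the reproducing property and Bessel's inequality give
$$\operatorname{tr}g(T)(x,x)=\sum_jg(\mu_j)|u_j(x)|^2,\qquad\sum_j|u_j(x)|^2\le\operatorname{tr}P(x,x)\le Cp^n.\tag{10}$$
Since $V$ is compact and volumes grow at most exponentially, for each $c>0$ there is $c''>0$ with
$$\int_{X\setminus\mathcal N}e^{-c\,d(x,V)/h}dv=O(e^{-c''/h}),\qquad\int_{\mathcal N}e^{-c\,d(x,V)/h}dv=O(h).\tag{11}$$

**Polynomials.** We integrate Theorem 3 over $X$. By part (a) and (11), only the collar matters. There write $x=\exp_y(s\nu)$ with $y\in V$, and $dv=\vartheta(y,s)\,dv_V\,ds$ with $\vartheta(y,0)=1$. After the substitution $s=h\sigma$, the $r$-th term contributes
$$h^{r+1-2n}\int_V\int_{|\sigma|\le\eta/h}f_r(y,h\sigma,\sigma)\,d\sigma\,dv_V,\qquad f_r(y,s,\sigma)=\vartheta(y,s)\operatorname{tr}I_r(\exp_y(s\nu),\sigma).$$
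All $s$-derivatives of $f_r$ are $O(e^{-c'\sigma^2})$. So Taylor's formula at $s=0$ gives a complete expansion in $h$, and the $\sigma$-integrals extend to $\mathbb R$ with exponentially small error. By (3),
$$\int_{\mathbb R} I_0(y,\sigma)\,d\sigma=\frac{b\,I(g)}{\sqrt{2\pi\alpha}}\,\mathrm{Id}.$$
The leading term is therefore $I(g)\,c_V\,p^{n-1/2}$.

**Hölder functions.** Let $\tau(t)=t(1-t)$, and choose $\delta\in(0,1)$ with $|g|\le C\tau^{2\delta}$. Hölder's inequality, (10) and Theorem 3(a) give
$$\sum_j\tau(\mu_j)^\delta|u_j(x)|^2\le\big(\operatorname{tr}\tau(T)(x,x)\big)^\delta(Cp^n)^{1-\delta}\le C'p^ne^{-c\delta\,d(x,V)/h}.$$
By (11), $\operatorname{Tr}\big(\tau(T)^\delta\big)=O(p^{n-1/2})$. Also $I(\tau^\delta)<\infty$.

For every $\epsilon>0$ there is a polynomial $f$ with $|g-\tau f|\le\epsilon\tau^\delta$. To find it, cut $g$ off near $0$ and $1$, divide by $\tau$, and apply the Weierstrass theorem. Replacing $g$ by $\tau f$ changes both $p^{1/2-n}\operatorname{Tr}g(T)$ and $I(g)$ by $O(\epsilon)$, uniformly for large $p$. So (4) follows from the polynomial case.

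**Counting.** Squeeze $\mathbf 1_{[u,1]}$ and $\mathbf 1_{(u,1]}$ between continuous piecewise linear functions that agree with them outside $[u-\epsilon,u+\epsilon]$. Apply (4) and let $\epsilon\to0$. Finally, $I(\mathbf 1_{[u,1]})=-\Phi^{-1}(u)$, because $\Phi(t)+\Phi(-t)=1$. ∎

## 7. Complements

### 7.1. Size of the terms, and derivatives

Integrating along a horizontal line gives $|\Phi(w)|\le e^{(\operatorname{Im}w)^2}$. The Cauchy–Schwarz inequality gives $\alpha\beta(Y)^2\le\langle BY,Y\rangle$ for real $Y$, and hence
$$(\operatorname{Im}w)^2\le\frac\pi4\langle B(Z-Z'),Z-Z'\rangle .$$
So the growth of $\Phi(w)$ and $e^{-w^2}$ uses at most half of the Gaussian decay of $\mathcal P$. Also $|\sigma|\le C(|\operatorname{Re}w|+|Z|+|Z'|)$. It follows that every expression
$$\big(A(Z,Z')\Phi(w)+Q(Z,Z',\sigma)e^{-w^2}\big)\mathcal P,$$
with $A$ and $Q$ polynomials smooth in $y$, is $O_*(1)$. In particular, the $r$-th term in (2) is $O_*(h^r)$. In local frames, this class of expressions is stable under $\partial_Z$, $\partial_{Z'}$ and $h\partial_y$.

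Let $R_N$ be the remainder after $N$ terms in the expansion of $T^\sharp$. The connection forms of $L^p\otimes E$ are $O(p)$ with all derivatives. So Theorem 1(a) and the preceding paragraph show that the derivatives of $R_{N'}$ in $(y,Z,Z')$ of order at most $2l$ are $O_*(h^{-k_l})$, with $k_l$ independent of $N'$.

Apply the standard inequality $\|f\|_{C^l}\le C\|f\|_{C^0}^{1/2}\|f\|_{C^{2l}}^{1/2}$ on products of balls of fixed radius, where the weights in $O_*$ vary by bounded factors. The derivatives of $R_{N'}$ of order at most $l$ are then $O_*(h^{(N'-k_l)/2})$. Take $N'$ large and add back the terms with $N\le r<N'$.

We conclude that *$R_N$ remains $O_*(h^N)$ after any number of derivatives $\partial_Z$, $\partial_{Z'}$, $h\partial_y$.* The same argument applies to $P^\sharp$. In particular, the remainder in Theorem 1(b) is $O(p^{n-(N-l)/2})$ in $C^l$.

### 7.2. The constant $\alpha$

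By Cauchy–Schwarz, $\alpha\le\langle B\nu,\nu\rangle=\omega(\nu,J\nu)$, with equality exactly when $\nu$ is an eigenvector of $B$. Under that condition our constants agree with those of [A], and $c_V$ equals $(2\pi)^{-1/2}\operatorname{rk}(E)\,C(V)$ in its notation. The condition enters [A, §3.4] through the assertion that a $J$-stable subspace is $J_0$-stable, which fails in general.

Here is a direct check. Take Euclidean $\mathbb R^4$ with $\omega=dx_1\wedge dy_1+3\,dx_2\wedge dy_2$ and $E$ the trivial line bundle. Then $B=\operatorname{diag}(1,1,3,3)$, and $P$ projects onto the lowest Landau level:
$$P(x,x)=3p^2,\qquad|P(x,z)|^2=9p^4e^{-\pi p\langle B(x-z),x-z\rangle}.$$
So $T(x,x)/P(x,x)$ is the probability that a Gaussian vector with mean $x$ and covariance $(2\pi pB)^{-1}$ lies in $W$.

Let $W$ agree near $0$ with $\{x_1+x_2\ge0\}$. The normal component of the Gaussian vector has variance $1/(3\pi p)$. At $x=h\sigma\nu$, the probability therefore tends to $\Phi(\sqrt{3\pi/2}\,\sigma)$. This agrees with $\alpha=3/2$ and rules out $\omega(\nu,J\nu)=2$.

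### 7.3. Comparison with the off-diagonal formula of [A]

Take $\psi_y$ to be Fermi coordinates. With the complex-linear normal coordinate $z=\beta(JZ)+i\beta(Z)$, we have $\beta(m)=(z-\bar z')/(2i)$. Then (2) has the form of [A, Theorem 4.3], subject to two remarks.

First, [A] writes the terms containing $\Phi$ as $\Phi(w)$ times the Bergman kernel. Since $\Phi$ is unbounded in imaginary directions, this product is to be read term by term, which is how it is derived there. The exact kernel $P^\sharp$ may be substituted wherever $\operatorname{Im}w$ is bounded.

Second, [A] transports frames along a broken path. Those frames agree with ours to first order at $y$. Passing to them multiplies $K^\sharp$ on the left by $u(hZ)e^{i\theta(hZ)/h^2}$, and on the right by the inverse of this factor at $Z'$. Here $u$ is unitary with $u(0)=\mathrm{Id}$, and $\theta$ is real and $O(|Z|^2)$. By Taylor's formula in $h$, both expansions in (2) keep their form, with $\mathcal P$ multiplied by $e^{i(\theta_2(Z)-\theta_2(Z'))}$, where $\theta_2$ is the quadratic part of $\theta$. This phase is omitted in [A] and equals $1$ on the diagonal.
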